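\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\begin{document}

\title[Procyclic coverings of commutators]{A short proof of the theorem on procyclic coverings of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E18; 20F12; 20F14.}
\keywords{Profinite groups; procyclic subgroups; commutators; transfer}

\begin{abstract}
Suppose that the commutators of a profinite group $G$ lie in a union of $m$ procyclic subgroups. Fern\'andez-Alcober, Morigi and Shumyatsky proved that $G'$ is then procyclic modulo a characteristic subgroup whose order is bounded in terms of $m$. We give a short elementary proof of this theorem. It rests on a commutator identity, the pigeonhole principle and the transfer into a central subgroup.
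\end{abstract}

\maketitle

\section{Introduction}

By an observation of Baer, an infinite group which is a union of finitely many cyclic subgroups is itself cyclic (see \cite[p.\ 105]{Rob1}). One may ask what remains true if only the commutators are required to lie in such a union. For abstract groups the answer was found by Fern\'andez-Alcober and Shumyatsky \cite{FS}: the derived group is finite or cyclic. Cutolo and Nicotera \cite{CN} treated the lower central words, and Acciarri and Shumyatsky \cite{AS2} treated countable coverings in profinite groups. The subject is surveyed in \cite{AS3}.

Our purpose is to give a new proof of the following theorem of Fern\'andez-Alcober, Morigi and Shumyatsky \cite{FMS}. A quantity is called $m$-bounded if it has an upper bound depending on $m$ alone, and subgroups of profinite groups, including $G'$, are taken to be closed.

\begin{thmA}
If the commutators of a profinite group $G$ lie in a union of $m$ procyclic subgroups, then there is a finite subgroup $M\le G'$, characteristic in $G$ and of $m$-bounded order, for which $G'/M$ is procyclic.
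\end{thmA}

The proof in \cite{FMS} deals in turn with finite groups of class two, finite metabelian groups and arbitrary finite groups, the last by induction on the derived length. It depends on two substantial results. One is a theorem of Acciarri and Shumyatsky on coverings of coprime commutators \cite{AS1}, which gives the reduction to soluble groups. The other is a theorem of Guralnick on two-generator derived groups \cite{Gur}.

The proof below needs neither result, and it makes no reduction to soluble groups and no induction on the derived length. We study power subgroups of $G'$, and $M$ appears only at the end, as the kernel of a power map. The key point is Lemma \ref{key}: if $G'$ is finite and has an abelian subgroup of bounded index which is normal in $G$, then a bounded power of $G'$ is cyclic. Applied to a suitable quotient of $G$, the lemma shows that such an abelian subgroup always exists. We can then apply it to $G$ itself.

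Several ingredients have precedents. Cosets consisting of commutators are used for metabelian groups in \cite[Lemma 2.5]{Gur} and \cite[Lemma 2.7]{FMS}, and Lemma \ref{coset} is a version for an arbitrary finite abelian normal subgroup $A$. The separate treatment of $[A,G]$ and $G/[A,G]$ occurs in \cite[Section 3]{AS2} and, for $A=G'$, in \cite{FMS}. Our argument modulo $[A,G]$ is a variant of the one for class two in \cite[Lemma 2.6]{FMS}. The use of normalizers in Theorem \ref{power} comes from \cite{AS1} and \cite[Theorem 2.8]{FMS}.

Two companion results are obtained in \cite{FMS}, for pro-$p$ groups and for abstract groups.

\begin{thmB}
If the group $G$ in Theorem A is a pro-$p$ group and $G'$ is not procyclic, then $G'$ is finite of $m$-bounded order.
\end{thmB}

\begin{thmC}
If the commutators of an abstract group $G$ lie in a union of $m$ cyclic subgroups, then there is a finite subgroup $M\le G'$, characteristic in $G$ and of $m$-bounded order, for which $G'/M$ is cyclic.
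\end{thmC}

For completeness we deduce these too. The two deductions follow \cite{FMS} and, as there, they quote \cite{Gur} and \cite{FS} respectively.

\section{Groups with finite derived subgroup}

Fix a positive integer $m$ and put $e=m!$. We call a group \emph{$m$-covered} if its commutators lie in a union of $m$ cyclic subgroups. This property passes to quotients. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a positive integer $n$, the subgroup generated by the $n$th powers of the elements of a group $H$ is denoted by $H^n$.

The first two lemmas are classical. One is Schur's computation of the transfer into a central subgroup \cite[10.1.3]{Rob2}, and the other is an instance of Dietzmann's lemma.

\begin{lemma}\label{transfer}
If $Z$ is a central subgroup of finite index $k$ in a group $H$, then $h\mapsto h^k$ is a homomorphism from $H$ to $Z$.
\end{lemma}

\begin{lemma}\label{index}
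If $G$ is $m$-covered, then $|G':(G')^n|$ is finite and bounded in terms of $m$ and $n$.
\end{lemma}

\begin{proof}
We may assume that $(G')^n=1$. A cyclic group has at most $n$ elements of order dividing $n$, so $G$ has at most $mn$ commutators. Write an element of $G'$ as a shortest product of commutators. If some commutator $u$ occurred $n$ times, we could move these occurrences to the left by the rule $vu=uv^u$, which preserves the length, and then delete $u^n$. So the product has fewer than $mn^2$ factors, and this bounds $|G'|$.
\end{proof}

\begin{lemma}\label{pigeon}
Let $W$ be a finite abelian subgroup of a group, and suppose that a coset $uW$ is covered by $m$ cyclic subgroups. Then one of them contains both $W^e$ and an element of $uW$.
\end{lemma}

\begin{proof}
One of the subgroups, say $C$, contains at least $|W|/m$ elements of $uW$. As $C\cap uW$ is a coset of $C\cap W$, we have $|W:C\cap W|\le m$. Hence $W^e\le C$.
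\end{proof}

If $A$ is an abelian normal subgroup of $G$ and $x\in G$, then $a\mapsto[a,x]$ is an endomorphism of $A$. Its image is denoted by $[A,x]$.

\begin{lemma}\label{coset}
Let $A$ be a finite abelian normal subgroup of a group $G$, and let $x,y\in G$. Then the coset $[x,y]\,[A,x][A,y]$ consists of commutators.
\end{lemma}

\begin{proof}
Put $W=[A,x][A,y]$. For $w\in W$ we have $w^x=w[w,x]\in W$. Thus $x$ normalizes $W$, and likewise so does $y$. For $a,b\in A$ we compute
\[
[a^yx,\,b^xy]=x^{-1}y^{-1}\cdot a^{-1}(b^x)^{-1}a^yb\cdot xy
=[x,y]\,\bigl([b,x]^{-1}[a,y]\bigr)^{xy}.
\]
As $a$ and $b$ vary, the last factor runs through $W^{xy}=W$.
\end{proof}

We come to the main step.

\begin{lemma}\label{key}
Let $G$ be an $m$-covered group with $G'$ finite. Let $A\le G'$ be an abelian normal subgroup of $G$, and put $k=|G':A|$. Then $(G')^{ke^2}$ is cyclic.
\end{lemma}

\begin{proof}
The group $(G')^{ke^2}$ lies in $A$, so it is enough to prove that its Sylow $p$-subgroup is cyclic for each prime $p$. Factoring out the $p'$-part of $A$, we may assume that $A$ is a $p$-group. Put $B=[A,G]$.

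We first work modulo $B$. Since $A/B$ is central in $G/B$, Lemma \ref{transfer} shows that $h\mapsto h^kB$ is a homomorphism from $G'$ to $A/B$. Its values are central, so it is constant on conjugacy classes of $G$. By the identities $[x,yz]=[x,z][x,y]^z$ and $[y,x]=[x,y]^{-1}$, the map
\[
\beta\colon G\times G\to A/B,\qquad \beta(x,y)=[x,y]^kB,
\]
is therefore a homomorphism in each variable, and $\beta(y,x)=\beta(x,y)^{-1}$. Each subgroup $\beta(x,G)$ consists of powers of commutators of $G/B$, and so it is covered by $m$ cyclic subgroups. By Lemma \ref{pigeon}, the $p$-group $T_x=\beta(x,G)^e$ is cyclic.

Fix $x$ with $|T_x|$ as large as possible, and let
\[
Y=\{y\in G\mid \beta(x,y)^e\text{ generates }T_x\}.
\]
The set $Y$ is either $G$ or the complement of a subgroup of index $p$, so it generates $G$. If $y\in Y$, then $T_y$ contains the generator $\beta(y,x)^e$ of $T_x$, whence $T_y=T_x$ by maximality. Since $Y$ generates $G$ and $\beta$ is a homomorphism in the first variable, $T_x$ contains the $e$th power of every value of $\beta$. As the commutators generate $G'$, it follows that
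\begin{equation}\label{modB}
h^{ke}B\in T_x=\langle [x,y]^{ke}B\rangle
\quad\text{for all $h\in G'$ and $y\in Y$.}
\end{equation}

Next we consider $B$ itself. For any $y,z\in G$, Lemmas \ref{pigeon} and \ref{coset} show that $[A,y]^e$ and $[A,z]^e$ lie in a common cyclic subgroup. They are $p$-groups, so one of them contains the other. Because $Y$ generates $G$, we have $B=\prod_{y\in Y}[A,y]$. Hence $B^e=[A,y]^e$ for some $y\in Y$.

Finally, apply Lemmas \ref{pigeon} and \ref{coset} to $x$ and this $y$. We obtain a cyclic subgroup $C$ containing $B^e$ and an element $v\in[x,y]B$. Let $h\in G'$. By \eqref{modB} we have $h^{ke}=v^{kei}b$ for some integer $i$ and some $b\in B$. Both $v^k$ and $b$ lie in the abelian group $A$, and so
\[
h^{ke^2}=v^{ke^2i}\,b^e\in C.
\]
Thus $(G')^{ke^2}\le C$.
\end{proof}

\begin{thm}\label{power}
There is a positive integer $n$, depending only on $m$, such that $(G')^n$ is cyclic for every $m$-covered group $G$ with $G'$ finite.
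\end{thm}

\begin{proof}
Let $u$ be a commutator and let $g\in G$. Two of the $m+1$ commutators $u^{g^i}$, where $0\le i\le m$, lie in the same cyclic subgroup. Having the same finite order, they generate the same subgroup. Hence $g^e$ normalizes $\langle u\rangle$. Thus $N=(G')^e$ normalizes $\langle u\rangle$, and $N'$ centralizes $u$ because $\operatorname{Aut}\langle u\rangle$ is abelian. As $u$ was arbitrary, $N'\le Z(G')$.

Put $k=|G':N|$ and $A=(G')^{ke^2}$. Lemma \ref{key}, applied to $G/N'$ and its abelian normal subgroup $N/N'$, shows that $AN'/N'$ is cyclic. Since $N'$ is central in $G'$, the subgroup $A$ is abelian. So Lemma \ref{key} also applies to $G$ and $A$, and it shows that $(G')^{le^2}$ is cyclic, where $l=|G':A|$.

By Lemma \ref{index}, first $k$ and then $l$ is $m$-bounded. We take for $n$ a common multiple of the finitely many possible values of $le^2$.
\end{proof}

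\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem A]
Let $n$ be as in Theorem \ref{power}, and let $Z$ be the closed subgroup generated by the $n$th powers of the elements of $G'$. Every finite continuous quotient $Q$ of $G$ is $m$-covered, and the image of $Z$ in $Q$ is $(Q')^n$. This image is cyclic by Theorem \ref{power}, and it has $m$-bounded index in $Q'$ by Lemma \ref{index}. Being cyclic and normal in $Q$, it is centralized by $Q'$. Consequently $Z$ is procyclic, central in $G'$, and of finite $m$-bounded index $k$ in $G'$.

By Lemma \ref{transfer}, the continuous map $h\mapsto h^k$ is a homomorphism from $G'$ to $Z$. Its kernel
\[
M=\{h\in G'\mid h^k=1\}
\]
is characteristic in $G$. The quotient $G'/M$ is isomorphic to a closed subgroup of $Z$, so it is procyclic. Lastly, $M\cap Z$ is procyclic of exponent dividing $k$, and $|M:M\cap Z|\le k$. Hence $|M|\le k^2$.
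\end{proof}

For Theorem B only, we quote the following case of \cite[Theorem A]{Gur}: if the derived group of a finite group is a two-generator abelian $p$-group, then it consists of commutators.

\begin{proof}[Proof of Theorem B]
Let $M$ be given by Theorem A. As $G$ is a pro-$p$ group, there is a chain of normal subgroups of $G$ from $1$ to $M$ with factors of order $p$. It has consecutive terms $L<K$ such that $G'/K$ is procyclic and $G'/L$ is not. Since $|L|$ is $m$-bounded, we may assume that $L=1$. Then $K$ is central, so $G'$ is abelian and has two generators.

For every sufficiently small open normal subgroup $U$ of $G$, we can therefore write $P=(G/U)'$ as $\langle a\rangle\times\langle b\rangle$, where $p^r=|a|\ge|b|>1$. By Guralnick's theorem, $P$ is a union of $m$ cyclic subgroups. We now count as in \cite{AS1}. It takes $p+1$ cyclic subgroups to cover $P/P^p$, so $p<m$. If $c\in\langle b\rangle$ has order $p$, then none of the elements $a^{p^i}c$, where $0\le i<r$, is a power of another. No two of them lie in a common cyclic subgroup, so $r\le m$. Thus $|P|\le m^{2m}$ for all such $U$, and $|G'|\le m^{2m}$.
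\end{proof}

\begin{proof}[Proof of Theorem C]
By \cite{FS}, the group $G'$ is cyclic or finite. In the first case take $M=1$. In the second, Theorem \ref{power} and Lemma \ref{index} show that $Z=(G')^n$ is a cyclic normal subgroup of $G$ of $m$-bounded index in $G'$. In particular $Z$ is central in $G'$, and the second paragraph of the proof of Theorem A gives the required subgroup $M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS1} C. Acciarri and P. Shumyatsky, On finite groups in which coprime commutators are covered by few cyclic subgroups, \emph{J. Algebra} \textbf{407} (2014), 358--371; arXiv:1311.6148.

\bibitem{AS2} C. Acciarri and P. Shumyatsky, Commutators and commutator subgroups in profinite groups, \emph{J. Algebra} \textbf{473} (2017), 166--182; arXiv:1408.5034.

\bibitem{AS3} C. Acciarri and P. Shumyatsky, Coverings of commutators in profinite groups, \emph{Rend. Semin. Mat. Univ. Padova} \textbf{137} (2017), 237--257; arXiv:1511.07843.

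\bibitem{CN} G. Cutolo and C. Nicotera, Verbal sets and cyclic coverings, \emph{J. Algebra} \textbf{324} (2010), 1616--1624.

\bibitem{FMS} G.\,A. Fern\'andez-Alcober, M. Morigi and P. Shumyatsky, Procyclic coverings of commutators in profinite groups, \emph{Arch. Math. (Basel)} \textbf{103} (2014), 101--109; arXiv:1405.5352.

\bibitem{FS} G.\,A. Fern\'andez-Alcober and P. Shumyatsky, On groups in which commutators are covered by finitely many cyclic subgroups, \emph{J. Algebra} \textbf{319} (2008), 4844--4851.

\bibitem{Gur} R.\,M. Guralnick, Commutators and commutator subgroups, \emph{Adv. in Math.} \textbf{45} (1982), 319--330.

\bibitem{Rob1} D.\,J.\,S. Robinson, \emph{Finiteness Conditions and Generalized Soluble Groups, Part 1}, Springer, Berlin, 1972.

\bibitem{Rob2} D.\,J.\,S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\end{thebibliography}

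\end{document}
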